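# Sharp bounds on the Bose-Einstein temperature for non-local derivatives with a non-singular kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a non-local derivative changes the condensation temperature $T_c$ of an ideal Bose gas, for every bounded, completely monotone kernel that tends to zero. First, we prove that the real levels in a box form a band if and only if the kernel decays exponentially. The gas then condenses if and only if the dimension is $d\ge3$. On the principal branch of the band, $T_c$ exceeds one quarter of the Einstein temperature for the effective mass at every density. It exceeds the full Einstein temperature if the decay rates of the kernel lie within a factor $3+2\sqrt2$ of each other. Both constants are optimal. For the Caputo-Fabrizio derivative of order $1<\alpha<2$, the ratio of $T_c$ to the standard temperature increases strictly with the density, from $4\pi^{2-\alpha}/\alpha^2$ to infinity. This proves and sharpens an enhancement reported numerically by Bouzenna, Meftah and Difallah, while their two-dimensional condensation is ruled out. Finally, the Caputo-Fabrizio and Laskin temperatures are shown to cross at exactly one density.

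## 1. Introduction

Laskin's fractional quantum mechanics [1] replaces the quadratic kinetic energy by a power $|p|^\alpha$. Alisultanov and Meilanov [2], and then Korichi and Meftah [3], worked out the statistics of ideal gases with this spectrum. Another kind of non-locality comes from derivatives with a bounded kernel, such as those of Caputo and Fabrizio [4] and of Atangana and Baleanu [5].

Bouzenna, Meftah and Difallah [6] solved the Caputo-Fabrizio box problem and plotted the critical temperature in three dimensions. From the curves they concluded that it lies above the Laskin temperature, and that the latter lies above the standard one. They also stated that condensation can occur in two dimensions. We know of no later proof or correction of these statements.

On the spectral side, Diethelm et al. [7] pointed out that a derivative with a bounded kernel vanishes at the origin, which constrains the equations it can enter. For the singular Caputo kernel, the Dirichlet problem has only finitely many real eigenvalues [8]. Large non-Hermitian boxes are usually treated by pairing two modes with equal decay rates. This idea goes back to Schmidt and Spitzer [9] and underlies non-Bloch band theory [10]. Kwaśnicki [11] uses a related curve, along which a symbol is real, for Lévy processes. We use the same pairing idea, and prove what we need directly.

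In this work, we extend the model of [6] from a single exponential to all non-singular completely monotone kernels, and we replace the numerical comparisons by inequalities valid at all densities. The main one is
$$
\frac{T_c}{T_*}>\min\left\{1,\ \big(\sqrt2-R^{-1/2}\big)^{-4}\right\}\ge\frac14 .
$$
Here $T_*$ is the Einstein temperature for the effective mass, and $R$ is the ratio of the largest to the smallest decay rate of the kernel.

Section 2 derives the box spectrum, and section 3 the critical temperature and its bounds. Section 4 treats the Caputo-Fabrizio kernel, and section 5 compares it with Laskin's model. Sections 6 and 7 contain the discussion and the conclusion.

## 2. The energy spectrum based on a general non-singular derivative

We use the reduced variables of [6]. The box has side $L=a\,a_0$, where $a_0$ is a fixed length, and a reduced level $\varepsilon$ has energy $E_*\varepsilon$, where $E_*$ is a fixed unit. As in Kochubei's general fractional calculus [12], the derivative is a convolution:
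$$
\mathfrak Df=K*f',\qquad K(x)=\int_{(0,\infty)}e^{-tx}\,d\sigma(t). \tag{2.1}
$$
Here $\sigma$ is a finite, non-zero, positive measure. Let $t_0$ and $t_1$ be the infimum and supremum of its support. The kernel decays exponentially exactly when $t_0>0$. With $\hat K$ the Laplace transform, the symbol of $\mathfrak D$ is
$$
\varphi(s)=s\hat K(s)=\int\frac{s}{s+t}\,d\sigma(t). \tag{2.2}
$$
The Caputo-Fabrizio kernel is $K(x)=c^{-1}e^{-\gamma x/c}$, with $\gamma=\alpha/2$ and $c=1-\gamma$. The Atangana-Baleanu kernel is of the form (2.1) with $t_0=0$.

**The box problem.** On functions vanishing at the origin, $\mathfrak Df=K(0)f+K'*f$. This is a Volterra operator of the second kind. It has an inverse $\mathfrak J$, with symbol $1/\varphi$.

For the same reason, the literal equation $\mathfrak D\mathfrak D\psi=-\varepsilon\psi$ with $\psi(0)=0$ and $\varepsilon>0$ has only the zero solution. The levels of [6] arise by applying $\mathfrak J$ twice and then differentiating twice, which frees the integration constants. For a general kernel this procedure gives
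$$
(\psi+\varepsilon\,\mathfrak J^2\psi)''=0,\qquad \psi(0)=\psi(a)=0. \tag{2.3}
$$
In the Caputo-Fabrizio case $\mathfrak J=c+\gamma\int_0^x$, and (2.3) is exactly equation (2.8) of [6]. We take (2.3) as the definition of the model, and call its positive eigenvalues the *levels*.

The function $\psi+\varepsilon\mathfrak J^2\psi$ is affine and vanishes at $0$, so it is a multiple of $x$. By Laplace transformation, the levels are therefore the positive zeros in $\varepsilon$ of
$$
\Psi_\varepsilon(a)=\frac1{2\pi i}\int_{\operatorname{Re}s=b}\frac{\hat K(s)^2\,e^{sa}}{\varphi(s)^2+\varepsilon}\,ds,\qquad \Psi_0(a)=a. \tag{2.4}
$$
Any $b>0$ may be used for which the denominator is bounded away from zero on $\operatorname{Re}s\ge b$. The integral converges absolutely because $\hat K=O(1/|s|)$.

**Kernels with $t_0=0$.** The symbol is continuous on the closed right half-plane and tends to $K(0)$ at infinity. There $\operatorname{Re}\varphi>0$, except at $s=0$. The closure $\Sigma$ of the set of values of $-\varphi^2$ on this half-plane is thus compact and does not meet $(0,\infty)$.

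Fix $0<e_1<e_2$. Choose a simply connected neighbourhood of $[e_1,\infty]$ in the Riemann sphere whose closure avoids $\Sigma$. The function $F(\varepsilon)=\varepsilon\Psi_\varepsilon(a)$ is analytic there. For every $\delta>0$, formula (2.4) with $b=\delta$ gives $|F|\le C_\delta e^{\delta a}$. On the other hand,
$$
F(\infty)=(K*K)(a)\ge aK(a)^2\ge a\,\sigma\big((0,\delta]\big)^2e^{-2\delta a},
$$
and $\sigma((0,\delta])>0$ because $t_0=0$. Map the neighbourhood onto a disc centred at the image of $\infty$. Jensen's formula then bounds the number of zeros in $[e_1,e_2]$ by $C\delta a+O(1)$, with $C$ independent of $\delta$. This number is therefore $o(a)$.

It remains to treat small $\varepsilon$. Given $\delta$, we have $|\varphi|\ge h>0$ on $\operatorname{Re}s\ge\delta$. Hence $|\Psi_\varepsilon(a)|\le C_\delta e^{\delta a}$ for $|\varepsilon|\le h^2/2$. Since $\Psi_0(a)=a$, Jensen's formula allows at most $\delta a/\ln2+O(1)$ zeros with $|\varepsilon|\le h^2/4$. Take $e_1=h^2/4$, let $a\to\infty$, and then let $\delta\to0$. We find that every bounded energy interval contains $o(a)$ levels.

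**Kernels with $t_0>0$.** Now $\varphi$ is analytic for $\operatorname{Re}s>-t_0$, and the moments
$$
M_j=\int_0^\infty x^jK(x)\,dx=j!\int t^{-j-1}d\sigma(t)
$$
are finite. Put $\varepsilon=q^2$ and look for the roots $s=-\Lambda+ik$ of $\varphi(s)=iq$ with $\Lambda<t_0$. We have
$$
\operatorname{Re}\varphi=K(0)-\int\frac{t(t-\Lambda)\,d\sigma}{(t-\Lambda)^2+k^2},\qquad 
\operatorname{Im}\varphi=k\int\frac{t\,d\sigma}{|s+t|^2}. \tag{2.5}
$$
For $q>0$, a root must have $k>0$ and $\Lambda>0$.

For each $\Lambda\in(0,t_0)$, the real part in (2.5) is negative at $k=0$ and tends to $K(0)$ as $k\to\infty$. Its derivative in $k$, which equals $-\operatorname{Im}\varphi'$, is positive for $k>0$. It therefore vanishes at exactly one $k>0$, and these points form an analytic curve. Differentiating $\varphi(s)=iq$ along the curve gives
$$
\frac{dq}{d\Lambda}=-\frac{|\varphi'|^2}{\operatorname{Im}\varphi'}>0 .
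$$
Near the origin $\varphi(s)=M_0s-M_1s^2+\dots$, so the curve starts as $s=iq/M_0-M_1q^2/M_0^3+\dots$

Thus $q$ parametrizes the curve over an interval $(0,q_{\max})$, with $q_{\max}\le\infty$. We write
$$
s(q)=-\Lambda(q)+ik(q),\qquad s(-q)=\overline{s(q)} .
$$
This function is analytic for $|q|<q_{\max}$, with $\Lambda$ even and $k$ odd. For $0<q<q_{\max}$, the only zeros of $\varphi^2+q^2$ in $\operatorname{Re}s>-t_0$ are the simple zeros $s(\pm q)$.

Fix a cutoff $q_b\in(0,q_{\max})$ and a number $\Lambda_1$ with $\Lambda(q_b)<\Lambda_1<t_0$. By dominated convergence, $\varphi\to K(0)$ at infinity in $\operatorname{Re}s\ge-\Lambda_1$. By Rouché's theorem, $s(\pm q)$ remain the only zeros in this half-plane when $q$ ranges over a thin complex neighbourhood $U$ of $[-q_b,q_b]$.

The function $\hat K(s(q))^2/\varphi'(s(q))$ has no zeros and equals $M_0$ at $q=0$. Write it as $e^{\chi(q)+i\vartheta(q)}$, with $\chi$ even and $\vartheta$ odd, both real for real $q$. Moving the contour in (2.4) to $\operatorname{Re}s=-\Lambda_1$ and collecting the two residues, we obtain
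$$
q\,e^{a\Lambda(q)-\chi(q)}\,\Psi_{q^2}(a)=\sin\big[ak(q)+\vartheta(q)\big]+\eta_a(q). \tag{2.6}
$$
The remainder $\eta_a$ is analytic, odd, and real for real $q$. It is $O(e^{-\delta a})$ uniformly on $U$, for some $\delta>0$.

Define the phases $\theta_\pm=ak+\vartheta\pm\arcsin\eta_a$. By (2.6), the levels are the solutions $q>0$ of
$$
\theta_+(q)\in2\pi\mathbb Z\qquad\text{or}\qquad\theta_-(q)\in\pi+2\pi\mathbb Z .
$$
After shrinking $U$, we have $\theta_\pm'=ak'+O(1)$ uniformly. By Hurwitz's theorem, $\theta'_\pm$ has a bounded number of zeros on $[0,q_b]$. Counting solutions on each interval of monotonicity gives the following statement.

**Result 1.** *If $t_0=0$, every bounded energy interval contains $o(a)$ levels. If $t_0>0$, then, uniformly for $0<q\le q_b$,*
$$
\#\{\text{levels}\le q^2\}=\frac a\pi\,p(q)+O(1),\qquad p(q)=\int_0^q|k'(v)|\,dv. \tag{2.7}
$$

We also need the spacing of the lowest levels. Choose $q_*$ so small that, for large $a$, $\theta_\pm'$ lies within $10\%$ of $a/M_0$ on $[0,q_*]$. Since $\theta_\pm(0)=0$, the $j$-th level $\varepsilon_j=q_j^2$ satisfies
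$$
\frac{j\pi M_0}{1.1\,a}\le q_j\le\frac{j\pi M_0}{0.9\,a}
$$
as long as $q_j\le q_*$. The other levels up to $q_b^2$ number $O(a)$ and lie above $q_*^2$. Consequently, for all levels up to $q_b^2$,
$$
\varepsilon_1=O(a^{-2}),\qquad \varepsilon_j-\varepsilon_1\ge\frac{(j-1)^2}{Ca^2}. \tag{2.8}
$$

From now on $t_0>0$, and $R=t_1/t_0\in[1,\infty]$. Inverting $p(q)$ defines the dispersion law $\varepsilon(p)=q^2$ on $[0,B]$, where $B=p(q_b)$. Near the origin, $\varepsilon(p)\sim M_0^2p^2$.

We say that the cutoff lies on the *principal branch* if $k'\ge0$ on $[0,q_b]$, so that $p=k$. The choice in [6] is the end of this branch, the first maximum of $k$.

## 3. Bose-Einstein condensation based on a general non-singular derivative

Following [6], we fill a $d$-dimensional cube with ideal bosons of energies $E_*(\varepsilon_{j_1}+\dots+\varepsilon_{j_d})$, keeping the levels $\varepsilon_j\le q_b^2$. The reduced density and temperature are $n=\rho a_0^d$ and $\tau=k_BT/E_*$. Let $z\in(0,1)$ be the fugacity measured from the ground level.

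By (2.7), the density of excited particles converges, as $a\to\infty$, to
$$
n_e(z,\tau)=\frac1{\pi^d}\int_{[0,B]^d}\frac{d^dp}{z^{-1}\exp\big[\sum_i\varepsilon(p_i)/\tau\big]-1}. \tag{3.1}
$$
The convergence is uniform for $z$ bounded away from $1$.

For $d\le2$, the integral tends to infinity as $z\to1$, because $\varepsilon(p)\sim M_0^2p^2$. At any fixed $n$ and $\tau$ the fugacity therefore stays away from $1$. All occupation numbers remain bounded, and there is no condensation.

For $d\ge3$, estimate (2.8) shows that the excited states within $\delta$ of the ground level contribute at most
$$
Ca^{-d}\sum_{m\in\mathbb Z^d,\ 0<|m|\le Ca\sqrt\delta}\frac{\tau a^2}{|m|^2}\le C'\delta^{(d-2)/2}.
$$
The convergence is then uniform up to $z=1$. Hence the ground-state density tends to $\max\{0,n-n_c(\tau)\}$, where $n_c(\tau)=n_e(1,\tau)$. The function $n_c$ increases continuously from $0$ to $\infty$, and the critical temperature is the unique solution of $n_c(\tau_c)=n$.

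Let $d\ge3$ in what follows. The reference temperature is Einstein's value [13] for the parabola $M_0^2p^2$ without a cutoff:
$$
\tau_*=4\pi M_0^2\left[\frac{n}{\zeta(d/2)}\right]^{2/d},\qquad Q(n)=\frac{\tau_c}{\tau_*}=\frac{T_c}{T_*}. \tag{3.2}
$$
The ratio $Q$ does not depend on the unit $E_*$.

**A bound at all densities.** At a point $s=s(q)$ with $q>0$, let $\langle\cdot\rangle$ denote the average with weight $(k/q)\,t\,d\sigma/|s+t|^2$. By (2.5) this is a probability measure. Put $u=1/t$.

The condition $\operatorname{Re}\varphi=0$ reads $\int(|s|^2-t\Lambda)|s+t|^{-2}d\sigma=0$, that is,
$$
|s|^2\langle u\rangle=\Lambda. \tag{3.3}
$$
Moreover,
$$
M_0=\int\frac{d\sigma}{t}=\frac qk\left\langle\frac{|s+t|^2}{t^2}\right\rangle=\frac qk\Big(1-2\Lambda\langle u\rangle+|s|^2\langle u^2\rangle\Big).
$$
Eliminating $|s|^2$ gives the exact identity
$$
\frac{M_0k}{q}=1+\Lambda\left(\frac{\langle u^2\rangle}{\langle u\rangle}-2\langle u\rangle\right). \tag{3.4}
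$$

We average the inequality $(u-1/t_1)(1/t_0-u)\ge0$, as in the variance bound of Bhatia and Davis [14], and then use the arithmetic-geometric mean inequality:
$$
\frac{\langle u^2\rangle}{\langle u\rangle}-2\langle u\rangle
\le\frac1{t_0}+\frac1{t_1}-\frac1{t_0t_1\langle u\rangle}-2\langle u\rangle
\le\frac{(\sqrt2-R^{-1/2})^2-1}{t_0}.
$$
Since $0<\Lambda<t_0$, identity (3.4) yields
$$
q^2\ge A(R)\,M_0^2k^2,\qquad A(R)=\min\left\{1,\ \big(\sqrt2-R^{-1/2}\big)^{-4}\right\}. \tag{3.5}
$$
On the principal branch this says $\varepsilon(p)\ge AM_0^2p^2$. Inserting it in (3.1) and enlarging the domain to $[0,\infty)^d$, we get
$$
n_c(\tau)<\zeta(d/2)\left(\frac{\tau}{4\pi AM_0^2}\right)^{d/2},
$$
which means $Q>A(R)$. Note that $A\ge1/4$ always, and that $A=1$ exactly when $R\le3+2\sqrt2$.

**Low and high densities.** As $q\to0$, we have $\langle u\rangle\to M_1/M_0$ and $\langle u^2\rangle\to M_2/(2M_0)$. Equations (3.3) and (3.4), together with the evenness of $k/q$, give
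$$
\varepsilon(p)=M_0^2p^2\big[1+\kappa p^2+O(p^4)\big],\qquad \kappa=\frac{4M_1^2-M_0M_2}{M_0^2}. \tag{3.6}
$$
Expanding the Bose factor in (3.1), we have $n_c(\tau)=\sum_{l\ge1}Z(l/\tau)^d$. By Laplace's method, for $\beta\ge1$,
$$
Z(\beta)=\frac1\pi\int_0^Be^{-\beta\varepsilon(p)}dp=\frac1{\sqrt{4\pi M_0^2\beta}}\left[1-\frac{3\kappa}{4M_0^2\beta}+O(\beta^{-2})\right].
$$
Summing over $l$ and solving for $\tau_c$, we find
$$
Q(n)=1+\frac{6\pi\,\zeta(d/2+1)}{\zeta(d/2)^{1+2/d}}\,\kappa\,n^{2/d}+O(n^{4/d}),\qquad n\to0. \tag{3.7}
$$

Next, the inequalities $1/x-1/2<1/(e^x-1)<1/x$ give, at every density,
$$
\frac nI<\tau_c<\frac{n+\frac12(B/\pi)^d}{I},\qquad I=\frac1{\pi^d}\int_{[0,B]^d}\frac{d^dp}{\sum_i\varepsilon(p_i)}. \tag{3.8}
$$
Thus $\tau_c$ is asymptotically linear in $n$, and $Q\to\infty$ as $n\to\infty$.

**The threshold $3+2\sqrt2$ is optimal.** Take any finite $R>3+2\sqrt2$. Let $d\sigma/t$ be the probability measure on $\{1,R\}$ for which $1/t$ has mean $(1+1/R)/4$. This mean lies in $(1/R,1)$, so the measure exists. Then
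$$
\kappa=\frac2R-\frac14\Big(1+\frac1R\Big)^2<0,
$$
and (3.7) gives $Q<1$ at small densities.

**The constant $1/4$ is optimal.** Take $K(x)=re^{-x}+Re^{-Rx}$ with $0<r<1$, so that $M_0=1+r$. As $R\to\infty$, the symbol converges locally uniformly to $\varphi_\infty(s)=s+rs/(s+1)$. The curve $\operatorname{Re}\varphi_\infty=0$ is
$$
k^2=\Lambda(1+r-\Lambda)\,\frac{1-\Lambda}{r-\Lambda},\qquad0<\Lambda<r .
$$
Both factors have positive derivatives, so $k$ increases from $0$ to $\infty$. On this curve $|s+1|^2=r(1-\Lambda)/(r-\Lambda)\ge\max\{1,k^2\}$, and therefore
$$
q^2=k^2\left(1+\frac r{|s+1|^2}\right)^2\le k^2+3 .
$$

Fix $B$. Along the arc $0\le k\le B$ we have $\varphi_\infty'\neq0$ and $dk/dq>0$. By the implicit function theorem, for large $R$ the principal branch reaches $k=B$ and satisfies $\varepsilon(k)\le k^2+4$ on $[0,B]$. With this cutoff,
$$
n_c(\tau)\ge\frac1{\pi^d}\int_{[0,B]^d}\frac{d^dk}{e^{(|k|^2+4d)/\tau}-1}
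\ \xrightarrow[B\to\infty]{}\ \Big(\frac\tau{4\pi}\Big)^{d/2}\sum_{l\ge1}\frac{e^{-4dl/\tau}}{l^{d/2}} .
$$
The last sum tends to $\zeta(d/2)$ as $\tau\to\infty$. Choose first $\tau$, then $B$, then $R$ large. At the density $n_c(\tau)$, the ratio $Q$ is then at most $(1+r)^{-2}$ plus an arbitrarily small error. Letting $r\to1$ gives $1/4$.

We collect these findings.

**Result 2.** *Let the kernel (2.1) decay exponentially.*

*(i) For any cutoff, condensation at positive temperature occurs if and only if $d\ge3$. In that case $T_c$ obeys (3.7) and (3.8).*

*(ii) For $d\ge3$ and any cutoff on the principal branch, $T_c>A(R)\,T_*$ at every density.*

*(iii) In particular $T_c>T_*/4$. The constant $1/4$ cannot be increased in any dimension $d\ge3$.*

*(iv) If $R\le3+2\sqrt2$, then $T_c>T_*$. For each larger finite $R$, this fails for some kernel and density.*

## 4. Bose-Einstein condensation based on the Caputo-Fabrizio derivative

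Here $\varphi(s)=s/(\gamma+cs)$, $R=1$ and $M_0=2/\alpha$. Solving $\varphi(s)=iq$ gives
$$
k=\frac{\gamma q}{1+c^2q^2},\qquad\Lambda=\frac{\gamma cq^2}{1+c^2q^2}.
$$
The principal branch ends at $q_b=1/c$, where $B=\alpha/[2(2-\alpha)]$. On it we recover the spectrum of [6], in the form
$$
\varepsilon(k)=\frac4{\alpha^2}\,k^2\,G\Big(\frac kB\Big),\qquad G(y)=\frac4{\big(1+\sqrt{1-y^2}\big)^2}. \tag{4.1}
$$

The energy unit of [6] is $E_*=E_0\pi^{-\alpha}$, with $E_0=\pi^2\hbar^2/(2ma_0^2)$. The standard gas has $k_BT_c^0=4\pi^{-1}E_0\,[n/\zeta(d/2)]^{2/d}$. Therefore
$$
\frac{T_c}{T_c^0}=\frac{4\pi^{2-\alpha}}{\alpha^2}\,Q(n). \tag{4.2}
$$

Substituting $k_i=\sqrt\tau\,y_i$ in (3.1), we obtain
$$
\frac{n_c(\tau)}{\tau^{d/2}}=\frac1{\pi^d}\int_{[0,B/\sqrt\tau]^d}\frac{d^dy}{\exp\big[M_0^2\sum_iy_i^2\,G(\sqrt\tau\,y_i/B)\big]-1}. \tag{4.3}
$$
As $\tau$ grows, the domain shrinks, and the integrand decreases because $G$ is increasing. At $\tau=\tau_c$, the left-hand side is a constant times $Q^{-d/2}$. Hence $Q$ increases strictly with $n$. Its limits are $1$ and $\infty$, by (3.7) and (3.8).

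Now fix $k$ and increase $\alpha$. The energy $4E_0\alpha^{-2}\pi^{-\alpha}k^2G(k/B)$ decreases to $E_0k^2/\pi^2$, while $B$ increases to infinity. At fixed $T$, the critical density thus increases strictly, and by monotone convergence it tends to the standard value.

**Result 3.** *For $1<\alpha<2$, the Caputo-Fabrizio gas does not condense in one or two dimensions. For $d\ge3$ and every density,*
$$
T_c>\frac{4\pi^{2-\alpha}}{\alpha^2}\,T_c^0>T_c^0. \tag{4.4}
$$
*The ratio $T_c/T_c^0$ increases strictly with the density, from $4\pi^{2-\alpha}/\alpha^2$ to infinity, so the constant is the best possible. At fixed density, $T_c$ decreases strictly to $T_c^0$ as $\alpha$ increases to $2$.*

The statements about the density do not depend on discarding the second real branch, as is done in [6]. For $y=cq>1$ we have $p=2B-k$, so that
$$
\frac pq=2Bc\left(\frac1y-\frac1{1+y^2}\right).
$$
This is decreasing, because $2y^3<(1+y^2)^2$. Thus $\varepsilon(p)/p^2$ keeps increasing, and the argument based on (4.3) applies to every finite cutoff.

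## 5. Comparison with the condensation based on the Laskin spectrum

In the same units, Laskin's dispersion is $|k|^\alpha$. Its critical temperature $\tau_c^L$ is given by [2, 3]
$$
n=C_\alpha\,(\tau_c^L)^{d/\alpha},\qquad C_\alpha=\frac1{(2\pi)^d}\int_{\mathbb R^d}\frac{d^dk}{e^{|k|^\alpha}-1}=\frac{2\,\Gamma(d/\alpha)\,\zeta(d/\alpha)}{\alpha\,(4\pi)^{d/2}\,\Gamma(d/2)} .
$$
Define two densities:
$$
n_L=\pi^d\left(\frac{C_2^2}{C_\alpha^\alpha}\right)^{1/(2-\alpha)},\qquad n_1=\frac{n_L}{\pi^d}\Big(\frac\alpha2\Big)^{2d/(2-\alpha)}<n_L .
$$
Together with (4.2), these give
$$
\frac{T_c^L}{T_c^0}=\Big(\frac{n_L}n\Big)^{(2-\alpha)/d},\qquad \frac{T_c}{T_c^L}=Q(n)\Big(\frac n{n_1}\Big)^{(2-\alpha)/d}. \tag{5.1}
$$

By section 4, the second ratio increases strictly from $0$ to $\infty$. It therefore equals $1$ at exactly one density $n_\times$. Since $Q$ is increasing and larger than $1$,
$$
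n_1\,Q(n_1)^{-d/(2-\alpha)}<n_\times<n_1. \tag{5.2}
$$

**Result 4.** *For $d\ge3$ and $1<\alpha<2$, the three temperatures are ordered as follows.*

| Density | Ordering |
|---|---|
| $n<n_\times$ | $T_c^L>T_c>T_c^0$ |
| $n_\times<n<n_L$ | $T_c>T_c^L>T_c^0$ |
| $n>n_L$ | $T_c>T_c^0>T_c^L$ |

For example, $d=3$ and $\alpha=3/2$ give $C_\alpha=1/18$. Then $n_L=729\,\zeta(3/2)^4/(512\pi^3)\approx2.14$ and $n_1\approx2.2\times10^{-3}$. With the helium value $a_0=2.56\times10^{-10}\,$m used in [6], these correspond to about $1.3\times10^{29}\,\mathrm m^{-3}$ and $1.3\times10^{26}\,\mathrm m^{-3}$.

## 6. Discussion

Results 1–4 bear on the conclusions of [6] in four ways.

(i) The enhancement over the standard gas is correct, and it has a sharp lower bound. At $\alpha=1.3$, inequality (4.4) guarantees a factor above $5.27$ at every density.

(ii) The enhancement was attributed in [6] to the finite number of levels. That explains the linear growth (3.8) at high density. At low density the cutoff does not enter (3.7), and the leading effect is the change of effective mass. The factor $\pi^{2-\alpha}$ in (4.4) comes from the choice of energy unit, whereas the bounds on $Q$ do not depend on it.

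(iii) The ordering $T_c>T_c^L>T_c^0$ holds only in the window $n_\times<n<n_L$.

(iv) Condensation in two dimensions does not occur, and no other exponentially decaying kernel of the form (2.1) restores it. The obstruction is the classical infrared divergence of a quadratic band, which a cutoff at high energy cannot remove. Slowly decaying kernels, including that of Atangana and Baleanu, give no band of real levels at all.

These results have a definite scope. The gas is ideal, and problem (2.3) is not self-adjoint. As in [6], its real eigenvalues below a cutoff are taken as the single-particle energies, and the complex ones are discarded. For general kernels, the bound $Q>A(R)$ is proved on the principal branch. We do not claim that $A(R)$ is optimal for $3+2\sqrt2<R<\infty$.

## 7. Conclusion

We have studied the ideal Bose gas for all non-singular completely monotone kernels that tend to zero. The findings are: (i) a band of real levels exists exactly for exponentially decaying kernels; (ii) the gas then condenses exactly for $d\ge3$; (iii) on the principal branch, $T_c>T_*/4$ always and $T_c>T_*$ for $R\le3+2\sqrt2$, both constants being optimal; (iv) the Caputo-Fabrizio temperature exceeds the standard one by more than the optimal factor $4\pi^{2-\alpha}/\alpha^2$, and it crosses the Laskin temperature once.

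The level count (2.7) does not involve the statistics, so it can also serve as the starting point for the corresponding Fermi gas.
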